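\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage,amsmath,amsthm,amssymb,xspace}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Exp}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Good}{E_{\mathrm{good}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\local}{\textsf{LOCAL}\xspace}
\newcommand{\congc}{\textsf{CONGESTED CLIQUE}\xspace}
\newcommand{\MPC}{\textsf{MPC}\xspace}
\newcommand{\lca}{\textsf{LCA}\xspace}
\newcommand{\vol}{\textsf{VOLUME}\xspace}

\title{A Short Proof of the Locality of the Lov\'asz Local Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lov\'asz Local Lemma guarantees that $n$ bad events of probability at most $p$, each sharing variables with at most $d$ others, can all be avoided when $p$ is small in terms of $d$. Resampling algorithms find an assignment that avoids them. Davies-Peck (2025) showed that the resampling algorithm of Chung, Pettie, and Su is highly local when $p=d^{-(10+\Omega(1))}$. Nearly every event can tell from its $O(\log\log_{1/p}n)$-radius neighborhood that its variables have settled, and the other events form small components.

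We give a short proof of this result, under the milder hypothesis $p\le(8(d+1))^{-9}$. In place of witness trees we use arbitrary sequences of resamplings inside connected sets, scored by how often they meet an event that holds. One first-moment estimate bounds these scores. Scores add over non-adjacent sets, so the shattering follows just by taking a largest set of non-negative score. We recover all three algorithmic consequences:
\begin{itemize}
\item node-averaged complexity $O(\log\log_{1/p}n)$, and worst-case complexity $O(\log_{1/p}n)$, in \local;
\item $d^{O(\log\log_{1/p}n)}$ probes per query in \lca and \vol;
\item $O(\log\log\log_{1/p}n)$ rounds in \congc, linear-space \MPC, and Heterogeneous \MPC.
\end{itemize}
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main result of Davies-Peck \cite{DP25}, which says that a resampling algorithm for the Lov\'asz Local Lemma settles most of its output within a very small radius.

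\subsection{The Lov\'asz Local Lemma}

Let $\mathcal V$ be a finite set of independent random variables. Let $\mathcal X$ be a set of $n\ge2$ \emph{bad events}, each determined by a given subset of the variables and each of probability at most $p$. The \emph{dependency graph} $G$ has the events as its nodes, and joins two of them if they share a variable. Let $d\ge 2$ be an upper bound on its degrees.

\begin{theorem}[Lov\'asz Local Lemma; see \cite{EL75,MT10}]
If $ep(d+1)\le1$, then under some assignment of the variables no bad event holds.
\end{theorem}

The constructive Lov\'asz Local Lemma (LLL) is the problem of finding such an assignment. Beck \cite{Beck91} gave the first efficient algorithm, under a stronger hypothesis. Moser and Tardos \cite{MT10} later showed that it is enough to keep resampling the variables of events that hold.

\subsection{The Lov\'asz Local Lemma in Distributed and Parallel Models}

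In distributed and parallel models, $G$ is the input graph. Each node must output values for its variables, in agreement with its neighbors. The problem matters in part because the local failures of another randomized algorithm can serve as the bad events. Chang and Pettie \cite{CP19} used this to show that, on bounded-degree graphs, the LLL is complete for the locally checkable problems of sublogarithmic randomized complexity.

\subsection{Models and Prior Work}

Throughout, nodes have distinct IDs and know $n$, $d$ and $p$.

\subsubsection{\local model}

In \local \cite{Linial92}, the nodes of $G$ exchange unbounded messages with their neighbors in synchronous rounds. The worst-case complexity is the time at which the last node stops. The \emph{node-averaged} complexity \cite{F20} is the mean stopping time over the nodes.

Chung, Pettie, and Su \cite{CPS17} solve the LLL in $O(\log_{1/(epd^2)}n)$ rounds when $epd^2<1$, and Brandt et al.\ \cite{BF16} prove that $\Omega(\log\log n)$ rounds can be necessary. When $p\le d^{-C}$ for a large constant $C$, the algorithm of Fischer and Ghaffari \cite{FG17}, combined with \cite{RG20}, takes $O(d^2)+\poly(\log\log n)$ rounds. Davies \cite{Davies23} lowered the first term to $O(d/\log d)$. Ghaffari, Halld\'orsson, Maus, and Nolin \cite{GHMN26} found and repaired faulty independence claims in several shattering arguments, including that of \cite{FG17}.

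Recently, Flin, Ghaffari, Halld\'orsson, Maus, and Nolin \cite{FGHMN26} obtained $\poly(\log\log n)$ worst-case rounds for every degree when $pd^{1000}<1$, by repeatedly amplifying the exponent in the criterion. Their theorem is incomparable with the results of \cite{DP25} proved here. It concerns a different algorithm under a stronger hypothesis, and its bound is not $O(\log\log_{1/p}n)$.

\subsubsection{\lca and \vol models}

A local computation algorithm (\lca) \cite{RTVX11} is asked for the output of one node. It may \emph{probe} nodes to learn their inputs and neighbors, and its answers to all queries must belong to one solution. In \vol \cite{RS20}, the probed nodes must also form a connected set, and the random bits of a node are seen only by probing it. Before \cite{DP25}, the LLL was studied in these models by Achlioptas, Gouleakis, and Iliopoulos \cite{AGI20}, and for constant degree by Brandt, Grunau, and Rozho\v{n} \cite{BGR21}.

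\subsubsection{\congc, linear-space \MPC, and Heterogeneous \MPC models}

In \MPC the input is spread over machines that communicate all-to-all. In each round a machine may send and receive as much as it can store. Every machine stores $\tilde O(n)$ words in linear-space \MPC. In Heterogeneous \MPC \cite{FHO22} only one machine does, and the others store $n^{\delta}$ words for a constant $\delta\in(0,1)$. In \congc there are $n$ processors, and each pair can exchange $O(\log n)$ bits per round. Lenzen's routing \cite{L13} lets this model simulate \MPC with $O(n)$ words per machine \cite{BDH18}.

\subsection{Our Approach}

\subsubsection{Version of the LLL}

We assume throughout that
\begin{equation}\label{eq:criterion}
p\le\bigl(8(d+1)\bigr)^{-9}.
\end{equation}
The assumptions of \cite{DP25} are $p=d^{-(10+\Omega(1))}$ and $d=\omega(1)$, and these imply \eqref{eq:criterion} for large $n$. \emph{With high probability} (w.h.p.) means with probability $1-O(n^{-c})$, where $c\ge1$ is any fixed constant. Inside asymptotic notation, $\log_{1/p}n$ and its iterated logarithms are read as at least $1$.

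\subsubsection{LLL algorithm}

Like \cite{DP25}, we analyze the following algorithm from \cite{CPS17}.

\begin{algorithm}[H]
\caption{The resampling algorithm of Chung, Pettie, and Su}\label{alg:cps}
\begin{algorithmic}
\State Sample every variable
\For{rounds $t=1,2,\dots$, until no event holds}
\State Let $S_t$ consist of the events that hold and have no neighbor of smaller ID that holds
\State Resample the variables of the events in $S_t$
\EndFor
\end{algorithmic}
\end{algorithm}

Most events are never touched by this algorithm. The difficulty is for an event to know this, since a chain of resamplings may reach it from far away.

\subsubsection{Patterns in place of witness trees}

The proof in \cite{DP25} works with three kinds of witness trees: occurring, possible, and narrow. It bounds the probabilities of occurring trees and of possible narrow trees separately. It then obtains shattering from a ruling set and two further union bounds, one over subsets and one over ruling trees.

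We use one object, which is defined without reference to the algorithm. A \emph{pattern} is a connected set of events together with any sequence of resamplings inside it. A resampling is a \emph{hit} if its event happens to hold. The \emph{surplus} of a pattern is a reward of $8$ for each hit, less a charge of $1$ for each node and each resampling. The proof has three steps.
\begin{enumerate}
\item A pattern of non-negative surplus is unlikely to have many hits (Lemma~\ref{lem:rare}).
\item A late resampling has a nearby pattern of large surplus (Lemma~\ref{lem:late}). We call a node insecure if it has such a pattern.
\item The surplus of an insecure node pays for a path connecting it to another pattern. So a largest pattern of non-negative surplus comes close to a whole component of insecure nodes (Lemma~\ref{lem:core}).
\end{enumerate}
The second and third steps are deterministic.

Several ingredients come from earlier work. The key idea of growing a region until its boundary carries a small share of the resamplings, and then treating those resamplings as adversarial, is due to Davies-Peck \cite{DP25}. So are the algorithms in Section~\ref{sec:algorithms}. The randomness table is from \cite{MT10}, and Lemma~\ref{lem:parent} is from \cite{CPS17}. Sorting a sequence into levels is the normal form of Cartier and Foata \cite{CF69}. Lemma~\ref{lem:count} is a version of the count in \cite{MT10}, stated for sequences of sets as in \cite{KS11,HV20}. Weighing the cost of connecting paths against the improbability of what they connect goes back to Beck \cite{Beck91} and Alon \cite{Alon91}. Charging an adversary for the description of its moves also appears in the dynamic LLL of \cite{HMRST26}. What we add is the surplus, and the extremal argument that it makes possible.

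\section{Our Results}\label{sec:results}

The statements below are those of \cite{DP25}, now under \eqref{eq:criterion}. The first is the main one, and the others follow from it. A \emph{$(\chi,r)$ network decomposition} of a subgraph $G'$ of $G$ is a coloring of its nodes with $\chi$ colors, such that nodes joined by a monochromatic path in $G'$ are within distance $r$ in $G$.

\begin{lemma}[Insecure events]\label{lem:main}
Given the randomness table of Algorithm~\ref{alg:cps}, the events can be classified as \emph{secure} or \emph{insecure} so that (i) always holds and (ii)--(v) hold w.h.p. Here $G'$ is the subgraph induced by the insecure events, and distances are measured in $G$.
\begin{itemize}
\item[(i)] The class of an event is determined by the events within distance $O(\log\log_{1/p}n)$ of it and the table entries of their variables.
\item[(ii)] After $O(\log\log_{1/p}n)$ rounds, no variable of a secure event is resampled again.
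\item[(iii)] $G'$ has at most $np^{\Omega(\log\log_{1/p}n)}$ nodes and edges, which is $o(n)$ when $d=\omega(1)$.
\item[(iv)] Each component of $G'$ has $d^{O(\log\log_{1/p}n)}$ nodes and diameter $O(\log_{1/p}n)$.
\item[(v)] $G'$ has an $(O(\log\log_{1/p}n),O(\log^2\log_{1/p}n))$ network decomposition.
\end{itemize}
\end{lemma}

Each of the following algorithms returns, w.h.p., the same assignment as Algorithm~\ref{alg:cps}.

\begin{theorem}\label{thm:local}
There is a \local algorithm for the LLL whose node-averaged complexity is $O(\log\log_{1/p}n)$ and whose worst-case complexity is $O(\log_{1/p}n)$.
\end{theorem}

\begin{theorem}\label{thm:lca}
There is an \lca and \vol algorithm for the LLL that answers each query with $d^{O(\log\log_{1/p}n)}$ probes.
\end{theorem}

\begin{theorem}\label{thm:mpc}
For constrained LLL instances (Definition~\ref{def:constrained}), $O(\log\log\log_{1/p}n)$ rounds suffice in \congc, linear-space \MPC, and Heterogeneous \MPC. On input $I$, the total \MPC space is $O(|I|+n^{1+o(1)})$.
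\end{theorem}

\section{Analysis}

We now prove Lemma~\ref{lem:main}. Set
\[
D=d+1,\qquad q=p^{1/9},\qquad L=\log_{1/p}n,\qquad K=\lceil 9(c+1)L\rceil,\qquad \ell=\lceil\log_2K\rceil .
\]
Then \eqref{eq:criterion} reads $q\le 1/(8D)$. We write $N[A]$ for a set $A$ together with its neighbors, and $B(v,r)$ for the ball of radius $r$ around $v$. Note that $|N[A]|\le D|A|$ and $|B(v,r)|\le D^r$.

\subsection{Randomness Table and Execution Log}

The \emph{randomness table} has, for each variable $x$, a column $x_0,x_1,\dots$ of independent samples of $x$. The variable starts at $x_0$, and each resampling moves it to the next entry. The table thus determines the \emph{execution log} $S_1,S_2,\dots$ of Algorithm~\ref{alg:cps}. Each $S_t$ is an independent set of $G$, and is empty only when no event holds. We need one more fact about the log.

\begin{lemma}\label{lem:parent}
If $u\in S_t$ and $t\ge2$, then $S_{t-1}$ contains an event of $B(u,2)$.
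\end{lemma}

\begin{proof}
Otherwise round $t-1$ changes no variable of any event in $N[u]$. These variables decide whether $u$ is selected, so $u\in S_{t-1}$, a contradiction.
\end{proof}

\subsection{Scripts and Patterns}

\begin{definition}
A \emph{script} $\sigma$ is a finite sequence of events, with repetitions allowed. To play it, start every variable $x$ at $x_0$ and go through the sequence. At each step, record a \emph{hit} if the listed event holds. Then, hit or not, move each variable of that event to its next table entry. Let $|\sigma|$ be the number of steps and $h(\sigma)$ the number of hits.

A \emph{pattern} is a pair $(U,\sigma)$, where $U$ is a non-empty connected set of nodes and $\sigma$ is a script whose events lie in $U$. Its \emph{surplus} is
\[
s(U,\sigma)=8h(\sigma)-|U|-|\sigma| .
\]
\end{definition}

A step reads entry $x_j$ of each variable $x$ of its event, where $j$ is the number of earlier steps involving $x$. So the script alone determines which entries each step reads, and no entry is read twice. The steps of a fixed script are therefore hits independently, each with probability at most $p$. This gives
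\begin{equation}\label{eq:moment}
\Exp{p^{-h(\sigma)}}\le\bigl(1+p\,(p^{-1}-1)\bigr)^{|\sigma|}\le 2^{|\sigma|}.
\end{equation}

\subsection{Bounding the Size of Patterns}

One count handles both connected sets and scripts. A \emph{cascade from $A$} is a finite, possibly empty, sequence $I_1,I_2,\dots$ of non-empty sets of nodes, with $I_1\subseteq A$ and $I_{j+1}\subseteq N[I_j]$. Its \emph{size} is $\sum_j|I_j|$.

\begin{lemma}\label{lem:count}
The sum of $(eD)^{-\mathrm{size}}$ over all cascades from $A$ is at most $(1+1/D)^{|A|}$.
\end{lemma}

\begin{proof}
Let $F_t(A)$ be the sum over cascades with at most $t$ sets, so $F_0(A)=1$. By induction on $t$, and since $(1+1/D)^{|N[I]|}\le e^{|I|}$,
\[
F_t(A)=\sum_{I\subseteq A}(eD)^{-|I|}F_{t-1}(N[I])\le\sum_{I\subseteq A}D^{-|I|}=(1+1/D)^{|A|}.
\]
Here the term $I=\emptyset$ accounts for the empty cascade. Now let $t\to\infty$.
\end{proof}

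\begin{lemma}\label{lem:rare}
Fix a node $v$ and $k\ge0$. The probability that some pattern has $v\in U$, $s(U,\sigma)\ge0$ and $h(\sigma)\ge k$ is at most $q^k$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a script with events in $U$. Give each step a \emph{level}: one more than the highest level of an earlier step with an equal or adjacent event, or $1$ if there is no such step. The sets of events at levels $1,2,\dots$ form a cascade from $U$ of size $|\sigma|$. Sort the steps by level, and by ID within a level. Steps that share a variable keep their order, so $h(\sigma)$ does not change. Hence we may restrict attention to the set $\Sigma_U$ of scripts that result from such sorting, each of which is determined by its cascade.

A connected set $U\ni v$ is also determined by a cascade. Its breadth-first layers from $v$ in $G[U]$ form a non-empty cascade from $\{v\}$ of size $|U|$. Since $2q\le 1/(eD)$, Lemma~\ref{lem:count} gives
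\[
\sum_{\sigma\in\Sigma_U}(2q)^{|\sigma|}\le2^{|U|}
\qquad\text{and}\qquad
\sum_{U}(2q)^{|U|}\le 1,
\]
where $U$ ranges over the connected sets containing $v$. By \eqref{eq:moment}, the random variable
\[
Y=\sum_{U}\sum_{\sigma\in\Sigma_U}q^{|U|+|\sigma|}\,p^{-h(\sigma)}
\]
therefore has $\Exp{Y}\le1$. As $p=q^9$, the term belonging to $(U,\sigma)$ equals $q^{-s(U,\sigma)-h(\sigma)}$. A pattern as in the statement thus forces $Y\ge q^{-k}$, and Markov's inequality finishes the proof.
\end{proof}

Let $\Good$ be the event that every pattern of non-negative surplus has fewer than $K$ hits. By Lemma~\ref{lem:rare}, it fails with probability at most $nq^K\le n^{-c}$. Under $\Good$,
\begin{equation}\label{eq:small}
s(U,\sigma)\ge0\quad\Longrightarrow\quad |U|+|\sigma|\le 8h(\sigma)<8K .
\end{equation}

\subsection{Late Resamplings and Insecure Nodes}

The next lemma holds for every table.

\begin{lemma}\label{lem:late}
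Let $t\ge k\ge1$ be integers, and suppose that a variable of $v$ is resampled in round $t$. Then there are an integer $j\ge0$ and a pattern $(U,\sigma)$ with
\[
v\in U\subseteq B(v,2k+j),\qquad h(\sigma)\ge2^jk,\qquad s(U,\sigma)\ge3k .
\]
\end{lemma}

\begin{proof}
For a set $A$ of events, let $w(A)=\sum_{i\le t}|S_i\cap A|$ count their resamplings up to round $t$. Some event of $N[v]$ lies in $S_t$. Applying Lemma~\ref{lem:parent} $k-1$ times gives a walk from $v$, of length at most $2k-1$, that meets each of $S_t,S_{t-1},\dots,S_{t-k+1}$. Its set of nodes $U_0$ has $|U_0|\le2k$ and $w(U_0)\ge k$.

Obtain $U_{i+1}$ from $U_i$ by adding every neighbor that is resampled by round $t$. Since $w$ is bounded, there is a least $j\ge0$ with $w(U_{j+1})\le2w(U_j)$. Put $m=w(U_j)$, so that $m\ge2^jk$. Let $U=U_{j+1}$, which is connected and lies in $B(v,2k+j)$. Let $\sigma$ list the resamplings of events of $U$ in rounds $1,\dots,t$, in order of round. Every node of $U\setminus U_0$ contributes to $w$, so
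\[
|\sigma|=w(U)\le2m,\qquad |U|\le|U_0|+w(U)-w(U_0)\le k+2m\le3m .
\]

Consider a step of $\sigma$ that comes from resampling some $u\in U_j$ in round $i$. All earlier resamplings of events in $N[u]$ appear in $\sigma$, and no neighbor of $u$ is resampled in round $i$. So the step reads exactly the values that the variables of $u$ had at the start of round $i$, and it is a hit. Hence $h(\sigma)\ge m$ and $s(U,\sigma)\ge8m-3m-2m\ge3k$.
\end{proof}

Taking $t=k=K$ shows that \emph{under $\Good$, Algorithm~\ref{alg:cps} stops after fewer than $K$ rounds}. If $L$ is bounded by a constant then $K=O(1)$, and Lemma~\ref{lem:main} follows by declaring every event secure. For the rest of this section we may therefore assume that $L$ is large enough that $6\le\ell\le L/2$. In particular $K=\Theta(L)$ and $\ell=\Theta(\log L)$.

\begin{definition}\label{def:insecure}
A node $v$ is \emph{insecure} if some pattern has $v\in U\subseteq B(v,3\ell-1)$ and $s(U,\sigma)\ge3\ell$. Otherwise it is \emph{secure}.
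\end{definition}

\subsection{Properties of the Graph of Insecure Nodes}

\begin{lemma}\label{lem:core}
Under $\Good$, every component $C$ of $G'$ lies within distance $3\ell$ of a connected set of fewer than $8K$ nodes.
\end{lemma}

\begin{proof}
Fix $v\in C$. Among the patterns of non-negative surplus with $v\in U$, choose $(U,\sigma)$ with $|U|$ largest. There is such a pattern because $v$ is insecure, and $|U|<8K$ by \eqref{eq:small}.

Suppose that some node of $C$ is farther than $3\ell$ from $U$. Since $C$ is connected and meets $U$, some $v'\in C$ is at distance exactly $3\ell+1$ from $U$. Let $(U',\sigma')$ be a pattern showing that $v'$ is insecure. As $U'\subseteq B(v',3\ell-1)$, the sets $U$ and $U'$ are at distance at least $2$, and so they share no variable. The concatenated script $\sigma\sigma'$ therefore has $h(\sigma)+h(\sigma')$ hits. Let $P$ consist of the $3\ell$ inner nodes of a shortest path from $U$ to $v'$. Then $U\cup P\cup U'$ is connected, and
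\[
s(U\cup P\cup U',\,\sigma\sigma')\ \ge\ s(U,\sigma)+s(U',\sigma')-3\ell\ \ge\ 0 .
\]
This contradicts the choice of $U$.
\end{proof}

To finish we quote two classical facts.
\begin{itemize}
\item \emph{Bounded differences} \cite{McD89}. Let $f$ be a function of $n$ independent random arguments that changes by at most $b$ when one argument changes. Then $\Prob{f\ge\Exp{f}+a}\le\exp(-2a^2/(nb^2))$ for all $a>0$.
\item \emph{Linial--Saks} \cite{LS93}. Every graph on at most $m$ nodes, where $m\ge2$, has a coloring with $O(\log m)$ colors in which each monochromatic component has diameter $O(\log m)$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Property (i) is immediate from Definition~\ref{def:insecure}. We prove (ii), (iv) and (v) under $\Good$.

(ii) Suppose that a variable of $v$ is resampled in round $\ell$ or later. Apply Lemma~\ref{lem:late} with $k=\ell$. The resulting pattern has $2^j\le h(\sigma)<K\le2^\ell$, so $j\le\ell-1$. Thus $U\subseteq B(v,3\ell-1)$, and $v$ is insecure.

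(iii) A pattern of surplus at least $3\ell$ has at least $\ell/3$ hits. By Lemma~\ref{lem:rare}, the expected number of insecure nodes is at most $\mu=nq^{\ell/3}$. Let the \emph{owner} of a variable be the event of smallest ID that involves it. Grouping the columns of the table by owner splits it into $n$ independent blocks. The block of $u$ can affect the class only of nodes in $B(u,3\ell)$, and there are at most $D^{3\ell}\le q^{-3\ell}$ of these. By bounded differences and $\ell\le L/2$,
\begin{equation}\label{eq:few}
\Prob{|V(G')|\ge2\mu}\le\exp\bigl(-2nq^{2\ell/3+6\ell}\bigr)\le\exp\bigl(-2np^{\ell}\bigr)\le e^{-2\sqrt n}.
\end{equation}
So w.h.p.\ the numbers of nodes and of edges of $G'$ are each at most $d\mu\le nq^{\ell/3-1}\le np^{\ell/54}$, where we used $\ell\ge6$.

(iv) By Lemma~\ref{lem:core}, a component has at most $8K\cdot D^{3\ell}=d^{O(\ell)}$ nodes, and diameter at most $8K+6\ell=O(L)$.

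(v) We use the contraction step of \cite{BEPS16,DP25}, on each component $C$ separately. Let $U$ be the set given by Lemma~\ref{lem:core}, and group the nodes of $C$ by a nearest node of $U$. There are fewer than $8K$ groups, each of diameter at most $6\ell$ in $G$. Let $H$ be the graph on the groups in which two groups are adjacent if an edge of $G'$ joins them. Color $H$ with $O(\log K)=O(\ell)$ colors by the Linial--Saks theorem, and give each node the color of its group. The ends of a monochromatic path in $C$ lie in groups at distance $O(\ell)$ in $H$, and hence at distance $O(\ell^2)$ in $G$.
\end{proof}

\section{Algorithms}\label{sec:algorithms}

For completeness we derive Theorems~\ref{thm:local}--\ref{thm:mpc}, following the plan of \cite{DP25}. When $L$ is bounded, we simply run $K=O(1)$ rounds of Algorithm~\ref{alg:cps}. This takes $O(1)$ rounds in \local and $d^{O(1)}$ probes in \lca and \vol; the parallel models are treated in Section~\ref{sec:mpc}. Otherwise we use Algorithm~\ref{alg:meta}.

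\begin{algorithm}[H]
\caption{Settling the secure nodes first}\label{alg:meta}
\begin{algorithmic}[1]
\State The owner of each variable $x$ samples $x_0,\dots,x_{8K}$
\State Each node tests whether it is insecure, trying only scripts with fewer than $8K$ steps
\State Run $\ell$ rounds of Algorithm~\ref{alg:cps} on $G$; the secure nodes output their values
\State Run $K$ more rounds on each component of $G'$ separately; the insecure nodes output their values
\end{algorithmic}
\end{algorithm}

Assume $\Good$. By \eqref{eq:small}, the test in step 2 agrees with Definition~\ref{def:insecure}. After step 3 the variables of a secure event are final. Since Algorithm~\ref{alg:cps} terminates, that event does not hold then or at any later time. So it is never selected again, and it never prevents a neighbor from being selected. Different components of $G'$ share no variable. Step 4 therefore reproduces the rest of the execution, and the output is that of Algorithm~\ref{alg:cps}.

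One round of Algorithm~\ref{alg:cps} moves information by distance at most $2$. The result of steps 1--3 at a node is thus determined by its $O(\ell)$-radius neighborhood. Also, $q\le1/(8D)$ and $K\le2^\ell$ give $q^{\ell/3}\le D^{-\ell/3}/K$. So by \eqref{eq:few}, w.h.p.,
\begin{equation}\label{eq:fraction}
|V(G')|\le 2nD^{-\ell/3}/K .
\end{equation}

\subsection{\local}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Steps 1--3 take $O(\ell)$ rounds. Step 4 takes $O(K)$ rounds and involves only insecure nodes. The worst-case complexity is therefore $O(L)$. By \eqref{eq:fraction}, the mean stopping time is w.h.p.\ at most $O(\ell)+O(K)\cdot|V(G')|/n=O(\ell)$.
\end{proof}

\subsection{\lca and \vol}

\begin{proof}[Proof of Theorem~\ref{thm:lca}]
Generate each column of the table from the random bits of its owner, so that all queries see the same table. Given a query $v$, probe its $O(\ell)$-radius neighborhood and carry out steps 1--3 for $v$. If $v$ is secure, answer. Otherwise find its component $C$ in $G'$ by graph search, carrying out steps 1--3 for each node of $N[C]$ in the same way. Then run step 4 on $C$. The probed set is connected. By Lemma~\ref{lem:main}(iv), it has $|C|\cdot d^{O(\ell)}=d^{O(\ell)}$ nodes w.h.p.
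\end{proof}

\subsection{\congc, linear-space \MPC, and Heterogeneous \MPC}\label{sec:mpc}

Bounded memory calls for a restriction on the events. We use the one from \cite{DP25}.

\begin{definition}\label{def:constrained}
An instance $I$ is \emph{constrained} if the following two conditions hold.
\begin{itemize}
\item Every event has $\poly(d)$ variables, and $\poly(d)$ words suffice to store and evaluate it.
\item For any assignment, the events that hold can be found in $O(1)$ rounds of Heterogeneous \MPC, using total space $O(|I|+n^{1+o(1)})$.
\end{itemize}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:mpc}]
We work in Heterogeneous \MPC and distinguish two regimes.

Suppose that $L=O(1)$. We simulate the $K=O(1)$ rounds of Algorithm~\ref{alg:cps} one at a time. In each round we first find the events that hold. Such an event is selected exactly when, for each of its variables, it has the smallest ID among the events that hold and involve that variable. Checking this and distributing the new values takes $O(1)$ rounds and $O(|I|)$ space, by sorting and aggregating the variable--event pairs \cite{GSZ11}.

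Suppose that $L=\omega(1)$. A ball of radius $O(\ell)$ has $D^{O(\ell)}\le n^{O(\ell/L)}=n^{o(1)}$ nodes. Each node needs $K\cdot\poly(d)=n^{o(1)}$ words for its event and its table entries. All these balls can therefore be collected on small machines by graph exponentiation \cite{LW10}, which doubles the known radius in $O(1)$ rounds. This takes $O(\log\ell)$ rounds and total space $O(|I|+n^{1+o(1)})$. The machines then perform steps 2 and 3 without communication. Step 2 needs only $n^{o(1)}$ space, since patterns can be tried one at a time. By \eqref{eq:fraction} and $\ell=\omega(1)$, the insecure nodes together occupy $nD^{-\ell/3}\poly(d)=O(n)$ words. We send them to the large machine, which performs step 4.

In linear-space \MPC, each machine can play the part of a group of small machines. No machine needs more than $O(n)$ words, so the simulation of \cite{L13,BDH18} gives the same round complexity in \congc.
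\end{proof}

\section{Conclusions and Open Problems}

The locality of Algorithm~\ref{alg:cps} rests on one estimate, Lemma~\ref{lem:rare}. That estimate bounds the running time, the radius a node must inspect, the probability that a node is insecure, and the size of the insecure components.

We chose the exponent $9$ in \eqref{eq:criterion} to keep the arithmetic short. It would be interesting to know whether Lemma~\ref{lem:main} holds for every exponent above $2$, the range in which \cite{CPS17} gives $O(\log_{1/p}n)$ rounds. Another question is whether patterns can help to lower the worst-case bound of \cite{FGHMN26} towards the $O(\log\log n)$ rounds conjectured for bounded degree by Chang and Pettie \cite{CP19}.

\end{document}
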